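\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\begin{document}
\title[Federer's characterization without a Poincar\'e inequality]{Federer's characterization of sets of finite perimeter without a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

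\begin{abstract}
We prove Federer's characterization of sets of finite perimeter in every complete metric measure space that satisfies an isoperimetric inequality. No Poincar\'e inequality or connectedness is assumed, and doubling is a consequence. The perimeter of a measurable set is comparable to the codimension one Hausdorff measure of its measure-theoretic boundary, and also to that of the smaller boundary defined by lower densities. This extends theorems of Ambrosio and Lahti and applies, for instance, to stationary varifolds. Conversely, in self-similar Ahlfors regular spaces of dimension greater than one, the isoperimetric inequality is necessary for Federer's characterization. We also show that doubling and a $p$-Poincar\'e inequality for every $p>1$ are not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Sets of finite perimeter are the natural domains for the Gauss--Green theorem and for geometric variational problems. Their definition is indirect, and Federer's characterization \cite[4.5.11]{Fed} turns it into a statement about size: a measurable set in $\R^n$ has finite perimeter exactly when its measure-theoretic boundary has finite $\cH^{n-1}$-measure. In this work we ask which property of the ambient space is responsible for this theorem.

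Let $(X,d,\mu)$ be a metric measure space. We write $P(E,\cdot)$ for the perimeter in the sense of Miranda \cite{Mir} and $\cH$ for the codimension one Hausdorff measure; both are recalled in Section \ref{sec:prelis}. For a measurable set $E$ and $\gamma>0$, put
\[
\Theta(E,x,r):=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}
\]
and define the \emph{measure-theoretic boundary} and the \emph{strong boundary} by
\begin{align*}
\partial^*E&:=\Big\{x:\ \limsup_{r\to0}\Theta(E,x,r)>0\ \text{ and }\ \limsup_{r\to0}\Theta(X\setminus E,x,r)>0\Big\},\\
\Sigma_\gamma E&:=\Big\{x:\ \liminf_{r\to0}\Theta(E,x,r)\ge\gamma\ \text{ and }\ \liminf_{r\to0}\Theta(X\setminus E,x,r)\ge\gamma\Big\}.
\end{align*}

Suppose that $X$ is complete, that $\mu$ is doubling, and that a $1$-Poincar\'e inequality holds. Ambrosio \cite{A1} proved that then $P(E,X)<\infty$ implies $\cH(\partial^*E)<\infty$; see also \cite{AMP}. Lahti proved the converse in \cite{L1} by means of fine potential theory, and showed in \cite{L2} that $\cH(\Sigma_\gamma E)<\infty$ already suffices for a suitable $\gamma$. A recent discussion of these criteria, under the same hypotheses, can be found in \cite{LL}. Lahti and Zhou \cite{LZ} raised the question of whether the hypotheses are needed. They gave two one-dimensional examples, which show that neither doubling nor the Poincar\'e inequality can simply be omitted.

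We show that both hypotheses can be replaced by a single weaker one.

\begin{definition}\label{def:iso}
The space $X$ satisfies an \emph{isoperimetric inequality} if there are $C_I\ge1$, $Q>1$ and $R_0>0$ such that
\begin{equation}\label{eq:iso}
\mu(A)^{1-1/Q}\,\mu(B)^{1/Q}\le C_I\big(rP(A,X)+\mu(A)\big)
\end{equation}
for every ball $B=B(x,r)$ with $r\le R_0$ and every measurable set $A\subset B$.
\end{definition}

This is an $L^1$ analogue of Grigor'yan's relative Faber--Krahn inequality \cite{Gri}. It only says that \emph{small} sets have large perimeter. The Poincar\'e inequality says in addition that a ball cannot be cut cheaply into two \emph{large} parts. For example, two planes in $\R^4$ meeting at one point satisfy \eqref{eq:iso} but no $1$-Poincar\'e inequality.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(X,d,\mu)$ be a complete metric measure space satisfying \eqref{eq:iso}. There are $\gamma>0$ and $C\ge1$, depending only on $C_I$ and $Q$, such that
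\begin{equation}\label{eq:main}
C^{-1}\cH(\partial^*E\cap\Om)\le P(E,\Om)\le C\,\cH(\Sigma_\gamma E\cap\Om)
\end{equation}
for every measurable set $E\subset X$ and every open set $\Om\subset X$. In particular,
\[
P(E,\Om)<\infty\iff\cH(\partial^*E\cap\Om)<\infty\iff\cH(\Sigma_\gamma E\cap\Om)<\infty,
\]
and in this case $\cH((\partial^*E\setminus\Sigma_\gamma E)\cap\Om)=0$.
\end{theorem}

\begin{remark}
Doubling and a $1$-Poincar\'e inequality imply \eqref{eq:iso}; see Example \ref{ex:PI}. Thus, up to the value of $\gamma$, the theorem contains the results of \cite{A1,L1,L2} quoted above, and our proof does not use them. It also covers spaces in which no $1$-Poincar\'e inequality need hold. These include varifolds with bounded mean curvature, finite unions of Ahlfors $Q$-regular Poincar\'e spaces with arbitrary intersections, and the Ahlfors regular spaces among those studied in \cite{LZ}.
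\end{remark}

\begin{remark}
By the coarea formula, the total variation $\Vert Du\Vert(\Om)$ of any $u\in L^1_\loc(\Om)$ is then comparable to the upper integral $\int^*_\R\cH(\partial^*\{u>t\}\cap\Om)\,dt$.
\end{remark}

Our second result says that \eqref{eq:iso} is the right condition whenever the geometry of the space repeats itself. We call $X$ \emph{self-similar} if there are $L\ge1$ and $R_1>0$ with the following property. For all $x,y\in X$ and $0<r\le R_1$, there is a map $\varphi$ of $B(x,R_1)$ onto an open subset of $B(y,r)$ such that
\[
L^{-1}r\,d(a,a')\le d(\varphi(a),\varphi(a'))\le Lr\,d(a,a')\quad\text{for all }a,a'\in B(x,R_1).
\]

\begin{theorem}\label{thm:converse}
Let $X$ be complete, self-similar and Ahlfors $Q$-regular with $Q>1$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $X$ satisfies an isoperimetric inequality.
\item[(2)] A measurable set $E$ has finite perimeter if and only if $\cH(\partial^*E)<\infty$.
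\item[(3)] Every set $E$ of finite perimeter satisfies $\cH(\partial^*E)<\infty$.
\end{itemize}
\end{theorem}

Without self-similarity we prove only a partial converse, Proposition \ref{prop:converse}. We also show that the $L^1$ nature of \eqref{eq:iso} matters. Example \ref{ex:weight} gives a doubling measure on $\R^2$ that supports a $p$-Poincar\'e inequality for every $p>1$, together with a set $F$ for which $\cH(\partial^*F)=0$ and $P(F,\R^2)=\infty$.

The main difficulty is the second inequality in \eqref{eq:main}. Without a Poincar\'e inequality, a ball may contain large portions of both $E$ and its complement although the two never come into contact, so balls of intermediate density do not locate the boundary. We proceed as follows. First we cover $\Sigma_\gamma E$ by balls and enlarge their union to a set $W$ that minimizes a perimeter functional. Minimality and \eqref{eq:iso} imply that each relatively open and closed piece of the remaining set has a definite density at its own points. Next we study \emph{critical balls}, in which the density of $E\setminus W$ or of $(\Om\setminus E)\setminus W$ rises through a small threshold as the radius is halved. A stopping time argument shows that each critical ball leads to a smaller one, and in the limit to a point of $\Sigma_\gamma E$ that was not covered. Hence there are no critical balls, and this gives $P(E\setminus W,\Om)\le P(W,\Om)$.

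Several ingredients have predecessors. Removing a small set by means of an obstacle problem, and finding strong boundary points as limits of balls, are ideas from \cite{L2}. Our decay lemma is of De Giorgi type, and the proof of the first inequality in \eqref{eq:main} uses a boxing argument, as in \cite{KKST}. That Sobolev inequalities imply doubling is known from \cite{KMR,AH}.

Section \ref{sec:prelis} fixes the notation. Theorems \ref{thm:main} and \ref{thm:converse} are proved in Section \ref{sec:proofs}, and Section \ref{sec:examples} contains the examples.

\section{Definitions and notation}\label{sec:prelis}

Throughout, $(X,d)$ is a complete metric space and $\mu$ is a Borel regular measure with $0<\mu(B)<\infty$ for every open ball $B=B(x,r)$. In particular, $X$ is separable. The open $\delta$-neighborhood of a set $K$ is denoted by $N_\delta(K)$. We call $x$ a \emph{density point} of $A$ if $\Theta(A,x,r)\to1$ as $r\to0$. The space is \emph{Ahlfors $Q$-regular} if there are $C_A\ge1$ and $R_0>0$ with
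\[
C_A^{-1}r^Q\le\mu(B(x,r))\le C_Ar^Q\quad\text{for all }x\in X,\ 0<r\le R_0.
\]

The codimension one Hausdorff measure is $\cH:=\lim_{R\to0}\cH_R$, where
\[
\cH_R(A):=\inf\Big\{\sum_i\frac{\mu(B(x_i,r_i))}{r_i}:\ A\subset\bigcup_iB(x_i,r_i),\ r_i\le R\Big\}
\]
and the coverings are at most countable. In an Ahlfors $Q$-regular space it is comparable to $\cH^{Q-1}$. The sets $\partial^*E$ and $\Sigma_\gamma E$ are Borel.

For a locally Lipschitz function $u$, let $\Lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(y,x)$, with the value $0$ at isolated points. For an open set $U$ and $u\in L^1_\loc(U)$, the total variation is
\[
\Vert Du\Vert(U):=\inf\Big\{\liminf_{i\to\infty}\int_U\Lip u_i\,d\mu:\ u_i\in\Lip_\loc(U),\ u_i\to u\text{ in }L^1_\loc(U)\Big\}.
\]
Using upper gradients instead gives the same quantity \cite{AD}. The perimeter of $E$ is $P(E,\cdot):=\Vert D\chi_E\Vert$. We use the following standard facts, none of which requires a Poincar\'e inequality; see \cite{Mir}, \cite{AD} and \cite[Section 1]{BPR}.
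\begin{itemize}
\item[(P1)] $\Vert Du\Vert$ extends to an outer regular Borel measure, possibly infinite. If $u=v$ a.e.\ in an open set, then $\Vert Du\Vert=\Vert Dv\Vert$ there.
\item[(P2)] For open $U$, the functional $u\mapsto\Vert Du\Vert(U)$ is subadditive and lower semicontinuous in $L^1_\loc(U)$.
\item[(P3)] $P(X\setminus E,\cdot)=P(E,\cdot)$ and $P(E\cap F,\cdot)+P(E\cup F,\cdot)\le P(E,\cdot)+P(F,\cdot)$.
\item[(P4)] For open $U$, we have $\Vert Du\Vert(U)=\int_\R^*P(\{u>t\},U)\,dt$. The integrand is measurable if either side is finite.
\end{itemize}

Applying (P4) to the distance from $x$, we see that for $0<s<s'$ there is $t\in(s,s')$ with
\begin{equation}\label{eq:sphere}
P(B(x,t),X)\le\frac{\mu(B(x,s'))}{s'-s}.
\end{equation}
If $B$ is a ball, $P(A,B)<\infty$, and $\eta\colon X\to[0,1]$ is $L$-Lipschitz, then
\begin{equation}\label{eq:leibniz}
\Vert D(\eta\chi_A)\Vert(B)\le\int_B\eta\,dP(A,\cdot)+L\mu(A\cap B).
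\end{equation}
Indeed, take an optimal sequence $0\le u_i\le1$ for $P(A,B)$. The measures $\Lip u_i\,d\mu$ are lower semicontinuous on open subsets of $B$ and their masses converge. Hence they converge to $P(A,\cdot)$ against bounded continuous functions, and it remains to use $\Lip(\eta u_i)\le\eta\Lip u_i+Lu_i$.

Our cutoff functions will be
\[
\eta_{x,r}(y):=\min\Big\{1,\Big(\frac52-\frac{3d(x,y)}r\Big)_+\Big\}.
\]
The function $\eta_{x,r}$ is $3/r$-Lipschitz, equals $1$ on $B(x,r/2)$, and vanishes outside $B(x,5r/6)$.

\section{Proofs of the main results}\label{sec:proofs}

\textbf{Standing assumptions:} In Subsections \ref{sec:first}--\ref{sec:onlyif}, the space satisfies \eqref{eq:iso}, and $\sigma:=Q/(Q-1)$.

\subsection{Two consequences of the isoperimetric inequality}\label{sec:first}

\begin{lemma}\label{lem:doubling}
There is $C_d=C_d(C_I,Q)\ge1$ such that $\mu(B(x,r))\le C_d\,\mu(B(x,r/2))$ for all $x\in X$ and $r\le R_0$.
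\end{lemma}

\begin{proof}
For $j\ge0$, put $r_j:=r/4+2^{-j-2}r$ and $a_j:=\mu(B(x,r_j))/\mu(B(x,r))$. Apply \eqref{eq:iso} to the ball $A=B(x,t)$, where $t\in(r_{j+1},r_j)$ is given by \eqref{eq:sphere}. This yields $a_{j+1}^{1/\sigma}\le2^{j+4}C_Ia_j$, and so
\[
\sigma^{-j}\log a_j\le\log a_0+\sum_{i=0}^\infty\sigma^{-i}\log(2^{i+4}C_I).
\]
The left side tends to $0$ because $\mu(B(x,r/4))>0$. This bounds $a_0$ from below.
\end{proof}

It follows that $X$ is locally compact and that almost every point of a measurable set is a density point of it.

\begin{lemma}[Decay of density]\label{lem:decay}
There is $\theta=\theta(C_I,Q)\in(0,1/2]$ with the following property. Let $0<t\le\theta$, let $B=B(x,r)$ with $r\le R_0$, and let $P(A,B)<\infty$. If
\[
\Theta(A,x,r)\le t\qquad\text{and}\qquad r\int_B\eta_{x,r}\,dP(A,\cdot)\le4t\mu(B),
\]
then $\Theta(A,x,r/2)\le t/2$.
\end{lemma}

\begin{proof}
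Let $u:=\eta_{x,r}\chi_A$. By (P1) and \eqref{eq:leibniz}, $r\Vert Du\Vert(X)\le7t\mu(B)$. By (P4), some set $A_s:=\{u>s\}$ with $0<s<1$ satisfies $rP(A_s,X)\le7t\mu(B)$. Since $A\cap B(x,r/2)\subset A_s\subset A\cap B$, inequality \eqref{eq:iso} gives
\[
\Theta(A,x,r/2)\le C_d\frac{\mu(A_s)}{\mu(B)}\le C_d(8C_It)^\sigma.
\]
As $\sigma>1$, this is at most $t/2$ if $\theta$ is small.
\end{proof}

We now fix the constants
\begin{equation}\label{eq:constants}
b:=\frac{\theta}{2C_d^2},\qquad\beta:=\frac b{2C_d^5},\qquad\gamma:=\frac\beta{C_d^4}.
\end{equation}

\subsection{Finite boundary measure implies finite perimeter}\label{sec:if}

Fix a measurable set $E$ and an open set $\Om$.

\subsubsection{An obstacle problem}

For $\lambda>0$ and measurable $W\subset\Om$, let
\[
J(W):=P(W,\Om)+\lambda\mu(W).
\]

\begin{lemma}\label{lem:existence}
If $V\subset\Om$ and $J(V)<\infty$, then $J$ attains its minimum among the measurable sets $W$ with $V\subset W\subset\Om$.
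\end{lemma}

\begin{proof}
Let $m$ be the infimum, and take competitors $W_i$ with $J(W_i)\le m+2^{-i}$. For any two competitors, (P3) gives $J(W\cap W')\le J(W)+J(W')-m$. Hence $J(W_i\cap\dots\cap W_j)\le m+2^{1-i}$. By (P2), the same bound holds for $T_i:=\bigcap_{j\ge i}W_j$. The sets $T_i$ increase and have bounded measures, so $J(\bigcup_iT_i)\le m$ by (P2) again.
\end{proof}

Until the end of the proof of Proposition \ref{prop:piece}, we fix $\lambda$, $V$ and such a minimizer $W$. We put
\[
Y:=\Om\setminus W,\qquad Z:=\{x\in\Om:\ \mu(Y\cap B(x,r))>0\text{ for all }r>0\}.
\]
The set $Z$ is closed in $\Om$, and $\mu(Y\setminus Z)=0$. A ball $B(x,r)$ is \emph{admissible} if it is contained in $\Om$ and $r\le\min\{R_0/2,1/\lambda\}$.

A measurable set $S\subset Y$ is a \emph{piece of $Y$ in} an open set $U\subset\Om$ if every point of $U$ has a neighborhood in which either $S$ or $Y\setminus S$ has measure zero. In this case (P1) gives
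\begin{equation}\label{eq:split}
P(S,\cdot)+P(Y\setminus S,\cdot)=P(Y,\cdot)\quad\text{on }U,
\end{equation}
and all three measures are finite there, since $P(Y,\Om)=P(W,\Om)<\infty$.

\begin{lemma}[Pieces are thick]\label{lem:thick}
Let $B(x,r)$ be admissible.
\begin{itemize}
\item[(1)] If $S$ is a piece of $Y$ in $B(x,r)$ and $x$ is a density point of $S$, then $\Theta(S,x,r)>\theta$.
\item[(2)] If $x\in Z$, then $\Theta(Y,x,r)\ge2b$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Write $B=B(x,r)$ and $\eta=\eta_{x,r}$, and let
\[
u:=\chi_Y-\eta\chi_S=\chi_{Y\setminus S}+(1-\eta)\chi_S\quad\text{in }\Om.
\]
For $0<t<1$, the set $\{u\le t\}$ contains $W$, so $J(W)\le J(\{u\le t\})$. Integrating in $t$ and using (P4), we get
\[
P(Y,\Om)\le\Vert Du\Vert(\Om)+\lambda\mu(S\cap B).
\]
The measures $P(Y,\cdot)$ and $\Vert Du\Vert$ agree outside the support of $\eta$, so we may replace $\Om$ by $B$ here. By \eqref{eq:leibniz},
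\[
P(Y,B)\le P(Y\setminus S,B)+\int_B(1-\eta)\,dP(S,\cdot)+\Big(\frac3r+\lambda\Big)\mu(S\cap B).
\]
Together with \eqref{eq:split} and $\lambda\le1/r$, this gives
\[
r\int_B\eta\,dP(S,\cdot)\le4\mu(S\cap B).
\]
The same estimate holds in every smaller ball centered at $x$. If $\Theta(S,x,r)\le\theta$, then Lemma \ref{lem:decay} gives $\Theta(S,x,2^{-k}r)\le2^{-k}\theta$ for all $k$. This is impossible at a density point.

(2) Take a density point $y\in B(x,r/2)$ of $Y$. Since $B(y,r/2)\subset B(x,r)\subset B(y,2r)$, part (1) with $S=Y$ gives
\[
\mu(Y\cap B(x,r))\ge\theta\mu(B(y,r/2))\ge\theta C_d^{-2}\mu(B(x,r)).\qedhere
\]
\end{proof}

\subsubsection{Critical balls}

Put $A_1:=Y\cap E$ and $A_2:=Y\setminus E$. We say that $B(y,t)$ is \emph{balanced} if
\[
\Theta(A_1,y,t)\ge\beta\quad\text{and}\quad\Theta(A_2,y,t)\ge\beta.
\]
We say that $B(x,s)$ is \emph{critical} if $x\in Z$, the ball $B(x,20s)$ is admissible, and
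\begin{equation}\label{eq:critical}
\Theta(A_i,x,2s)<b\le\Theta(A_i,x,s)\quad\text{for }i=1\text{ or }i=2.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:critical}
Let $B(x,s)$ be critical. Then there is $y\in Z\cap B(x,2s)$ for which one of the following holds:
\begin{itemize}
\item[(a)] $B(y,2^{-j}s)$ is balanced for all $j\ge0$.
\item[(b)] For some $k\ge2$, the ball $B(y,2^{-k}s)$ is critical and $B(y,2^{-j}s)$ is balanced for $0\le j<k$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose not. Since (a) fails, for each $y\in Z\cap B(x,2s)$ there is a largest radius $r_y$ of the form $2^{-j}s$, $j\ge0$, such that $B(y,r_y)$ is not balanced. Let
\[
Z_i:=\{y\in Z\cap B(x,2s):\ \Theta(A_i,y,r_y)<\beta\},\qquad i=1,2.
\]
By Lemma \ref{lem:thick}(2), these two sets partition $Z\cap B(x,2s)$.

\emph{Step 1: the two sets are separated.} We claim that
\begin{equation}\label{eq:separated}
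d(y,y')\ge\tfrac12\max\{r_y,r_{y'}\}\quad\text{whenever }y\in Z_i,\ y'\in Z_j,\ i\ne j.
\end{equation}
We may assume $r_y\ge r_{y'}$. If $d(y,y')<r_y/2$, then $B(y',r_y/2)\subset B(y,r_y)\subset B(y',2r_y)$, and hence
\begin{equation}\label{eq:low}
\Theta(A_i,y',r_y/2)\le C_d^2\beta<b.
\end{equation}
If $r_{y'}=r_y$, then also $\Theta(A_j,y',r_y/2)\le C_d\beta<b$, contrary to Lemma \ref{lem:thick}(2). Thus $r_{y'}\le r_y/2$. The same lemma gives
\[
\Theta(A_i,y',r_{y'})\ge2b-\beta>b.
\]
Comparing with \eqref{eq:low}, we find a radius $s'=2^{-k}s$ with $r_{y'}\le s'\le r_y/4$ such that
\[
\Theta(A_i,y',2s')<b\le\Theta(A_i,y',s').
\]
Here $k\ge2$ and $B(y',20s')\subset B(x,20s)$, so $B(y',s')$ is critical. The balls $B(y',2^{-l}s)$ with $0\le l<k$ are balanced, because their radii exceed $r_{y'}$. Thus (b) holds for $y'$, a contradiction. This proves \eqref{eq:separated}.

In particular, $Z_1$ and $Z_2$ are relatively open in $Z$. Therefore $Y\cap Z_1$ and $Y\cap Z_2$ are pieces of $Y$ in $B(x,2s)$.

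\emph{Step 2: $A_i$ has little mass in $Z_i$.} By the $5r$-covering theorem, there are points $y_l\in Z_i$ such that the balls $B(y_l,r_{y_l})$ cover $Z_i$ and the balls $B(y_l,r_{y_l}/5)\subset B(x,3s)$ are disjoint. Hence
\begin{equation}\label{eq:error}
\mu(A_i\cap Z_i)\le\beta\sum_l\mu(B(y_l,r_{y_l}))\le C_d^3\beta\mu(B(x,3s))\le C_d^4\beta\mu(B(x,2s)).
\end{equation}

\emph{Step 3: a thin piece.} By symmetry, assume that \eqref{eq:critical} holds with $i=1$. Let $S:=Y\cap Z_2$. By \eqref{eq:critical}, \eqref{eq:error} and \eqref{eq:constants},
\[
\mu(S\cap B(x,s))\ge\mu(A_1\cap B(x,s))-\mu(A_1\cap Z_1)\ge(b-C_d^5\beta)\mu(B(x,s))>0
\]
and
\begin{equation}\label{eq:thin}
\mu(S)\le\mu(A_1\cap B(x,2s))+\mu(A_2\cap Z_2)<2b\,\mu(B(x,2s)).
\end{equation}
Choose a density point $y\in B(x,s)$ of $S$. Then $B(y,s)\subset B(x,2s)\subset B(y,4s)$, so Lemma \ref{lem:thick}(1) gives
\[
\mu(S)>\theta\mu(B(y,s))\ge\theta C_d^{-2}\mu(B(x,2s))=2b\,\mu(B(x,2s)).
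\]
This contradicts \eqref{eq:thin}.
\end{proof}

\begin{proposition}\label{prop:piece}
If $Z\cap\Sigma_\gamma E=\emptyset$, then $A_1$ is a piece of $Y$ in $\Om$. Consequently,
\[
P(E\setminus W,\Om)\le P(W,\Om).
\]
\end{proposition}

\begin{proof}
We first show that there are no critical balls. Suppose that $B(x_0,s_0)$ is critical, and apply Lemma \ref{lem:critical} repeatedly. If (a) ever occurs, the point $y\in Z$ obtained there has lower density at least $\beta/C_d\ge\gamma$ for both $A_1\subset E$ and $A_2\subset X\setminus E$. This is excluded by hypothesis.

Thus we obtain critical balls $B(x_n,s_n)$ with $d(x_n,x_{n+1})<2s_n$ and $s_{n+1}\le s_n/4$. Moreover, $B(x_{n+1},t)$ is balanced for every $t$ of the form $2^{-j}s_0$ with $2s_{n+1}\le t\le s_n$. By completeness, $x_n$ converges to a point $z$, and $d(z,x_n)\le8s_n/3$. In particular $z\in\Om$, and so $z\in Z$.

Given a small $r>0$, choose $t=2^{-j}s_0$ with $4t\le r<8t$, and then $n$ with $2s_{n+1}\le t\le s_n$. Since $d(z,x_{n+1})\le4t/3$, we have
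\[
B(x_{n+1},t)\subset B(z,r)\subset B(x_{n+1},16t).
\]
Hence $\Theta(A_i,z,r)\ge\beta C_d^{-4}=\gamma$ for $i=1,2$. So $z\in Z\cap\Sigma_\gamma E$, a contradiction.

Now let $x\in\Om$. If $x\notin Z$, then $Y$ has measure zero near $x$. If $x\in Z$, then $x\notin\Sigma_\gamma E$, so there are $i$ and $r>0$ such that $B(x,20r)$ is admissible and $\Theta(A_i,x,r)<\beta$. For every $y\in Z\cap B(x,r/2)$, we have $\Theta(A_i,y,r/2)\le C_d^2\beta<b$. As there are no critical balls, induction gives $\Theta(A_i,y,2^{-k}r)<b$ for all $k\ge1$. So no such $y$ is a density point of $A_i$, and therefore $\mu(A_i\cap B(x,r/2))=0$.

Thus $A_1$ is a piece of $Y$ in $\Om$, and the last assertion follows from \eqref{eq:split}.
\end{proof}

\subsubsection{The conclusion}

\begin{proposition}\label{prop:if}
We have $P(E,\Om)\le C_d\,\cH(\Sigma_\gamma E\cap\Om)$.
\end{proposition}

\begin{proof}
We may assume that $h:=\cH(\Sigma_\gamma E\cap\Om)<\infty$. Given $0<\delta\le R_0/2$, cover $\Sigma_\gamma E\cap\Om$ by balls $B(x_i,r_i)$ with $r_i\le\delta$ and $\sum_i\mu(B(x_i,r_i))/r_i\le h+\delta$. Choose $t_i\in(r_i,2r_i)$ by \eqref{eq:sphere}, and let $V:=\Om\cap\bigcup_iB(x_i,t_i)$. By (P2), (P3) and Lemma \ref{lem:doubling},
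\[
P(V,\Om)\le C_d(h+\delta),\qquad\mu(V)\le C_d\delta(h+\delta).
\]
Let $W=W_\delta$ be the minimizer from Lemma \ref{lem:existence} with $\lambda=\delta^{-1/2}$. Then
\[
P(W,\Om)+\delta^{-1/2}\mu(W)\le C_d(h+\delta)(1+\delta^{1/2}).
\]
Since $V$ is open and contained in $W$, it does not meet $Z$. So Proposition \ref{prop:piece} applies and gives
\[
P(E\setminus W_\delta,\Om)\le C_d(h+\delta)(1+\delta^{1/2}).
\]
As $\delta\to0$ we have $\mu(W_\delta)\to0$, and the claim follows from (P2).
\end{proof}

\subsection{Finite perimeter implies finite boundary measure}\label{sec:onlyif}

We use a direct consequence of the $5r$-covering theorem. Let $\nu$ be a Borel measure on an open set $U$, and let $\tau>0$ and $R\le R_0/8$. If each point of a set $N$ is the center of a ball $B=B(x,r)\subset U$ with $r\le R$ and $\tau\mu(B)\le r\nu(B)$, then
\begin{equation}\label{eq:covering}
\cH_{5R}(N)\le C_d^3\,\tau^{-1}\nu(U).
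\end{equation}

\begin{proposition}\label{prop:strong}
We have $\cH(\Sigma_\gamma E\cap\Om)\le5C_d^3\gamma^{-1}P(E,\Om)$.
\end{proposition}

\begin{proof}
Assume that $P(E,\Om)<\infty$. Take $u_i\in\Lip_\loc(\Om)$ with $u_i\to\chi_E$ in $L^1_\loc(\Om)$ and $\int_\Om\Lip u_i\,d\mu\to P(E,\Om)$. By (P4), there are $a_i\in(1/4,1/2)$ and $a_i'\in(1/2,3/4)$ such that $\{u_i>a_i\}$ and $\{u_i>a_i'\}$ have perimeter at most $4\int_\Om\Lip u_i\,d\mu$ in $\Om$. The sets
\[
D_i:=\{u_i>a_i\}\setminus E,\qquad D_i':=(E\cap\Om)\setminus\{u_i>a_i'\}
\]
tend to the empty set in $L^1_\loc(\Om)$. By (P3), each has perimeter at most $5P(E,\Om)+o(1)$ in $\Om$.

Let $K\subset\Om$ be compact, and let $R\le R_0/8$ be so small that $N_R(K)$ has compact closure in $\Om$. Since $\inf_{x\in K}\mu(B(x,R))>0$, for large $i$ we have
\begin{equation}\label{eq:top}
\Theta(D_i,x,R)\le\gamma/2\quad\text{and}\quad\Theta(D_i',x,R)\le\gamma/2\qquad\text{for all }x\in K.
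\end{equation}
Let $x\in K\cap\Sigma_\gamma E$. If $u_i(x)\ge1/2$, then $D_i$ agrees with $X\setminus E$ near $x$. Otherwise $D_i'$ agrees with $E$ near $x$. In either case one of the two sets, call it $D$, has lower density at least $\gamma$ at $x$. There must then be a radius $r=2^{-k}R$, $k\ge0$, with
\[
rP(D,B(x,r))>2\gamma\mu(B(x,r)).
\]
Indeed, otherwise \eqref{eq:top} and Lemma \ref{lem:decay} with $t=\gamma/2$ would give $\Theta(D,x,2^{-k}R)\le\gamma/2$ for all $k$.

We apply \eqref{eq:covering} with $\nu=P(D_i,\cdot)+P(D_i',\cdot)$ and $\tau=2\gamma$, and let $i\to\infty$. This gives $\cH_{5R}(K\cap\Sigma_\gamma E)\le5C_d^3\gamma^{-1}P(E,\Om)$. Finally, let $R\to0$ and exhaust $\Om$ by compact sets.
\end{proof}

\begin{proposition}\label{prop:null}
If $P(E,\Om)<\infty$, then $\cH((\partial^*E\setminus\Sigma_\gamma E)\cap\Om)=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:strong}, the restriction of $\cH$ to $\Sigma_\gamma E\cap\Om$ is a finite Borel measure. By Proposition \ref{prop:if}, $C_d$ times this measure dominates $P(E,\cdot)$ on open subsets of $\Om$, and hence on Borel subsets. So $P(E,\Om\setminus\Sigma_\gamma E)=0$. Applying \eqref{eq:covering} in open sets $U\supset\Om\setminus\Sigma_\gamma E$ with $P(E,U)$ arbitrarily small, we conclude that
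\begin{equation}\label{eq:zero}
\lim_{r\to0}\frac{rP(E,B(x,r))}{\mu(B(x,r))}=0\quad\text{for $\cH$-a.e. }x\in\Om\setminus\Sigma_\gamma E.
\end{equation}

Take such a point $x$. Replacing $E$ by its complement if necessary, we may assume that the lower density of $E$ at $x$ is less than $\gamma\le\theta$. Let $0<t\le\theta$. Choose a small $r$ with $\Theta(E,x,r)\le\theta$ such that the quotient in \eqref{eq:zero} is at most $4t$ for all radii up to $r$. Lemma \ref{lem:decay} and induction give
\[
\Theta(E,x,2^{-k}r)\le\max\{t,2^{-k}\theta\}\quad\text{for all }k\ge0.
\]
Thus the upper density of $E$ at $x$ is at most $C_dt$. Since $t$ was arbitrary, $x\notin\partial^*E$.
\end{proof}

Since $\Sigma_\gamma E\subset\partial^*E$, Propositions \ref{prop:if}, \ref{prop:strong} and \ref{prop:null} together prove Theorem \ref{thm:main}.

\subsection{Necessity of the isoperimetric inequality}

In this subsection $X$ is complete and Ahlfors $Q$-regular with $Q>1$, and \eqref{eq:iso} is not assumed. We write $\alpha:=Q-1$. A nonempty bounded open set $A$ is called \emph{$\eps$-cheap} if $P(A,X)\le\eps\mu(A)^{\alpha/Q}$. We consider the following uniform failure of the isoperimetric inequality:
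\begin{itemize}
\item[($*$)] For every $\eps>0$ there are $c,r_1\in(0,1]$ such that every ball of radius $r\le r_1$ contains an $\eps$-cheap set of measure at least $cr^Q$.
\end{itemize}

\begin{lemma}\label{lem:step}
Assume $(*)$. Let $\nu\le M\mu$ be a probability measure with compact support $K$, and let $0<\tau<1$. For every sufficiently small $\delta>0$ there are an open set $G'\subset N_\delta(K)$ and a probability measure $\nu'$, with bounded density and compact support in $G'$, such that:
\begin{itemize}
\item[(i)] $P(G',X)\le\tau$ and $\mu(G')\le\delta^{Q+1}$;
\item[(ii)] $\nu'(B(x,s))\le\tau s^\alpha$ for all $x\in X$ and $0<s\le5\delta$;
\item[(iii)] $\nu'(S)\le\nu(N_{2\delta}(S))$ for every Borel set $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\omega:=\tau/(2C_A)$ and $\eps:=\tau\omega/2$, take $c$ and $r_1$ from $(*)$, and let
\[
T:=16^QC_A^3M/(\omega c).
\]
These numbers do not depend on $\delta$. Let $x_1,\dots,x_n$ be a maximal $\delta$-separated subset of $K$. Partition $K$ into Borel sets $K_j\subset B(x_j,\delta)$, and let $w_j:=\nu(K_j)\le C_AM\delta^Q$.

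Let $\rho\le\delta/8$ be a small parameter, chosen after $\delta$, and define $r$ by $r^\alpha=T\rho^Q$. For small $\rho$ we have $r\le\min\{\rho,r_1\}$. In each $B(x_j,\delta/4)$, choose a maximal $4\rho$-separated set $\{y_{j,l}\}_l$. It has at least $C_A^{-2}(\delta/(16\rho))^Q$ elements, and the points $y_{j,l}$, for all $j$ and $l$, are $4\rho$-separated. By $(*)$, there are $\eps$-cheap sets $A_{j,l}\subset B(y_{j,l},r)$ whose weights $\kappa_{j,l}:=\mu(A_{j,l})^{\alpha/Q}$ satisfy
\[
cT\rho^Q\le\kappa_{j,l}\le C_AT\rho^Q.
\]
Let $m_{j,l}$ be the multiple of $\mu$ of total mass $\kappa_{j,l}$ on a compact subset of $A_{j,l}$ that has at least half the measure of $A_{j,l}$. For all $x\in X$ and $s\le R_0$,
\begin{equation}\label{eq:frostman}
m_{j,l}(B(x,s))\le\kappa_{j,l}\min\Big\{1,\frac{2C_As^Q}{\mu(A_{j,l})}\Big\}\le\kappa_{j,l}\Big(\frac{2C_As^Q}{\mu(A_{j,l})}\Big)^{\alpha/Q}\le2C_As^\alpha.
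\end{equation}

By the choice of $T$, we have $\omega\sum_l\kappa_{j,l}\ge w_j$. For each $j$, keep only the shortest initial segment of the indices $l$ for which this remains true. Summing over the kept indices, we get
\[
\omega\sum_{j,l}\kappa_{j,l}\le1+nC_AT\rho^Q\le2
\]
for small $\rho$. Let $G'$ be the union of the kept sets $A_{j,l}$. Let $\nu':=\sum_jt_j\omega\sum_lm_{j,l}$, where $t_j\in[0,1]$ is chosen so that the $j$th term has mass $w_j$.

We have $P(G',X)\le2\eps/\omega=\tau$ and $\mu(G')\le2C_Ar/\omega$, which gives (i) for small $\rho$. The $j$th term of $\nu'$ is carried by $B(x_j,\delta/2)$, which gives (iii).

If $s\le\rho$, then $B(x,s)$ meets at most one set $A_{j,l}$, and (ii) follows from \eqref{eq:frostman}. If $\rho<s\le5\delta$, it meets at most $C_A^2(2s/\rho)^Q$ of them. Hence $\nu'(B(x,s))\le2^QC_A^3Ts^Q$, and this is at most $\tau s^\alpha$ when $\delta$ is small.
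\end{proof}

\begin{proposition}\label{prop:converse}
If $(*)$ holds, there is a bounded Borel set $E$ with $P(E,X)<\infty$ and $\cH(\partial^*E)=\infty$.
\end{proposition}

\begin{proof}
Let $G_0$ be a ball with compact closure and finite perimeter. Let $\nu_0$ be a probability measure with bounded density and compact support in $G_0$. Given $G_k$ and $\nu_k$, apply Lemma \ref{lem:step} with $\tau=2^{-k-1}$ and a number $\delta=\delta_k$ so small that $N_{4\delta_k}(\spt\nu_k)\subset G_k$ and, if $k\ge1$, $\delta_k\le\delta_{k-1}/2$. We obtain $G_{k+1}\subset G_k$ and $\nu_{k+1}$.

A subsequence of $(\nu_k)$ converges weakly to a probability measure $\nu$. Its support $K$ lies within distance $2\delta_k$ of $\spt\nu_k$ for every $k$. If $\delta_{k+1}\le s\le\delta_k$, then (iii) and (ii) give
\[
\nu(B(x,s))\le\nu_{k+1}(B(x,s+4\delta_{k+1}))\le2^{-k-1}(5s)^\alpha.
\]
Thus $\nu(B(x,s))=o(\mu(B(x,s))/s)$ uniformly in $x$ as $s\to0$. It follows that $\cH(K)=\infty$.

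Let $E:=\bigcup_{k\text{ even}}(G_k\setminus G_{k+1})$. Then $\chi_E=\sum_k(-1)^k\chi_{G_k}$ in $L^1(X)$, so $P(E,X)<\infty$ by (i) and (P2). For $x\in K$ we have $B(x,\delta_k)\subset G_k$, and therefore
\[
\Theta(G_k\setminus G_{k+1},x,\delta_k)\ge1-C_A\delta_k.
\]
Both $E$ and its complement thus have upper density $1$ at $x$. Hence $K\subset\partial^*E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Theorem \ref{thm:main} shows that (1) implies (2), and clearly (2) implies (3). Suppose that (1) fails. We verify $(*)$, so that (3) fails by Proposition \ref{prop:converse}.

Let $R\le R_1/2$ be so small that closed balls of radius $R$ are compact. We claim that for each $\eps>0$, some ball of radius $R$ contains an $\eps$-cheap set. Suppose that this is false for some $\eps$, and let $A\subset B(x,R/2)$ have positive measure and finite perimeter. After truncating and multiplying by a cutoff, we find Lipschitz functions $u_i$ supported in $B(x,R)$ with $u_i\to\chi_A$ in $L^1(X)$ and $\int\Lip u_i\,d\mu\to P(A,X)$. By (P4), there are $t_i\in(1/4,3/4)$ with $P(\{u_i>t_i\},X)\le2\int\Lip u_i\,d\mu$. These open sets are not $\eps$-cheap, and their measures tend to $\mu(A)$. Hence $\eps\mu(A)^{\alpha/Q}\le2P(A,X)$. By Ahlfors regularity this gives \eqref{eq:iso} for small balls, contrary to assumption.

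Now let $A\subset B(x,R)$ be $\eps$-cheap, and let $\varphi$ map $B(x,R_1)$ into a given ball $B(y,r)$ as in the definition of self-similarity. Since $\mu$ is comparable to $\cH^Q$, the map $\varphi$ multiplies measures by $r^Q$ and perimeters by $r^{Q-1}$, up to constants depending only on $L$, $C_A$ and $Q$. The closure of $\varphi(A)$ lies in the open set $\varphi(B(x,R_1))$, so all of the perimeter of $\varphi(A)$ is accounted for in this way. Thus $\varphi(A)$ is $C\eps$-cheap and has measure at least $C^{-1}\mu(A)r^Q$, with $C$ independent of $\eps$, $y$ and $r$. This proves $(*)$.
\end{proof}

\section{Spaces with and without Federer's characterization}\label{sec:examples}

We begin with spaces to which Theorem \ref{thm:main} applies.

\begin{example}[Poincar\'e spaces]\label{ex:PI}
Suppose that $\mu$ is doubling and that $X$ supports a $1$-Poincar\'e inequality. The Sobolev--Poincar\'e inequality \cite[Theorem 5.1]{HK}, applied to approximating functions, gives $\sigma>1$ and $C$ such that
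\[
\Big(\frac1{\mu(B)}\int_B|u-u_B|^\sigma\,d\mu\Big)^{1/\sigma}\le Cr\frac{\Vert Du\Vert(X)}{\mu(B)}
\]
for every ball $B=B(x,r)$ and every bounded measurable $u$. Here $u_B$ is the mean of $u$ over $B$. For $u=\chi_A$ with $A\subset B$, the triangle inequality gives \eqref{eq:iso} with $Q=\sigma/(\sigma-1)$.
\end{example}

\begin{example}[Varifolds]
Let $\mu$ be the weight of a rectifiable $m$-varifold in $\R^n$, $m\ge2$, whose density is at least $1$ almost everywhere. Assume that its first variation is represented by a mean curvature vector bounded by $\Lambda$, and that $\sup_x\mu(B(x,1))<\infty$. Let $X:=\spt\mu$ with the Euclidean metric.

By the monotonicity formula, $X$ is Ahlfors $m$-regular. The Michael--Simon inequality \cite{MS}, \cite[\S\S17--18]{Sim} states that
\[
\Vert u\Vert_{L^{m/(m-1)}(\mu)}\le C\int\big(|\nabla^Tu|+\Lambda|u|\big)\,d\mu\quad\text{for }u\in C_c^1(\R^n),
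\]
where $\nabla^T$ is the tangential gradient. By mollification and Mazur's lemma it extends to compactly supported Lipschitz functions, and for these $|\nabla^Tu|\le\Lip(u|_X)$ almost everywhere. Approximating $\chi_A$, we get
\[
\mu(A)^{1-1/m}\le C\big(P(A,X)+\Lambda\mu(A)\big)
\]
for bounded measurable sets $A$. This gives \eqref{eq:iso} with $Q=m$ and $R_0=1$.

Hence $P(E,X)$ is comparable to $\cH^{m-1}(\partial^*E)$ for every measurable $E\subset X$. No information on the singular set is needed. The example includes stationary integral varifolds in closed Riemannian manifolds, through an isometric embedding.
\end{example}

\begin{example}[Unions]
Let $X=X_1\cup\dots\cup X_N$, where each $X_i$ is closed and carries an Ahlfors $Q$-regular measure $\mu_i$ satisfying \eqref{eq:iso} with exponent $Q$. Let $\mu:=\sum_i\mu_i$. Restricting the approximating functions shows that $P(A,X)$ dominates the perimeter of $A\cap X_i$ in $(X_i,d,\mu_i)$. Adding the $N$ inequalities gives \eqref{eq:iso} on $X$, however the sets $X_i$ intersect.
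\end{example}

\begin{example}[One-dimensional spaces]
Let $X$ be complete and connected, with $\mu=\cH^1$, $0<\mu(X)<\infty$, and $\mu(B(x,r))\le C_0r$ for all balls. Any two points are joined by a simple rectifiable curve. If $0<\mu(A)<\mu(X)$, every representative of $\chi_A$ therefore has pointwise variation at least $1$, and \cite[Theorem 1.1(1)]{LZ} gives $P(A,X)\ge1$. For such $A\subset B(x,r)$, the left side of \eqref{eq:iso} is at most $C_0r\le C_0rP(A,X)$. For null and conull sets, \eqref{eq:iso} is trivial. So Federer's characterization holds in $X$, even if $X$ is not quasiconvex.
\end{example}

The last two examples show that natural weakenings of \eqref{eq:iso} do not suffice. The first concerns the endpoint $Q=\infty$.

\begin{example}
Let $X:=\R\times\mathcal C$, where $\mathcal C$ is the middle-thirds Cantor set, with the product of Lebesgue measure and the Cantor measure. This space is self-similar and Ahlfors $Q$-regular with $Q=1+\log2/\log3$. Integration along lines shows that $\mu(A)\le rP(A,X)$ for $A\subset B(x,r)$. However, if $\mathcal C'\subset\mathcal C$ is a construction piece of measure $m$, then $(0,r)\times\mathcal C'$ has measure $rm$ and perimeter $2m$. Letting $m\to0$, we see that \eqref{eq:iso} fails for every choice of the constants. By Theorem \ref{thm:converse}, there is a set of finite perimeter with $\cH(\partial^*E)=\infty$.
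\end{example}

In the doubling example of \cite{LZ}, no Poincar\'e inequality holds. We finally show that the ``if'' direction can fail even when all Poincar\'e inequalities with $p>1$ hold.

\begin{example}\label{ex:weight}
Let $f(t):=t^{5/4}(1-t)$ for $0\le t\le1$, and $f(t):=0$ otherwise. Let $h(t):=\log(e+1/|t|)$. Equip $\R^2$ with the Euclidean metric and the measure $d\mu=w\,dx$, where
\[
w(x):=\frac{|x|^{-3/2}}{\ell(x)},\qquad\ell(x):=h(x_2)+h(x_2-f(x_1)).
\]

For every $q>0$, the function $h^q$ is an $A_1$ weight on $\R$. Indeed, it is even, decreases in $|t|$, and satisfies $h(st)\le(1+\log(1/s))h(t)$ for $0<s<1$. The class $A_1$ is preserved by sums and by the bi-Lipschitz shear $(x_1,x_2)\mapsto(x_1,x_2-f(x_1))$, so $\ell^q\in A_1(\R^2)$. Also $|x|^{-3/2}\in A_1(\R^2)$. Since $w_1w_2^{1-p}\in A_p$ whenever $w_1,w_2\in A_1$, we get $w\in A_p$ for every $p>1$. Thus $\mu$ is doubling and supports a $p$-Poincar\'e inequality for every $p>1$; see \cite[Chapter 15]{HKM} and \cite[Appendix A.2]{BB}.

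Consider the cusp $F:=\{x:\ 0<x_2<f(x_1)\}$. For small $r$,
\[
\mu(F\cap B(0,r))\le\int_0^rt^{-3/2}f(t)\,dt\le\tfrac43r^{3/4},\qquad\mu(B(0,r))\ge\frac{c\,r^{1/2}}{\log(1/r)}.
\]
Hence $0\notin\partial^*F$. A compact subset of $\partial F\setminus\{0\}$ can be covered by $O(1/r)$ balls of radius $r$ centered on it, each of measure $O(r^2/\log(1/r))$. It follows that $\cH(\partial^*F)=0$.

To estimate the perimeter, let $\zeta_s(t):=(t,sf(t))$ for $1/3<|s|<2/3$ and $0<t<\delta\le1/2$. These curves start at the origin and are uniformly Lipschitz. They lie in $F$ when $s>0$ and outside $F$ when $s<0$. The Jacobian of $(t,s)\mapsto\zeta_s(t)$ is $f(t)$, and
\[
w(\zeta_s(t))f(t)\ge cM_\delta,\qquad\text{where }M_\delta:=\inf_{0<t<\delta}\frac{t^{-1/4}}{\log(1/t)}.
\]
For every locally Lipschitz $u$ and every $0<t<\delta$, integration along the curves gives
\[
\int_{\R^2}\Lip u\,d\mu\ge cM_\delta\int_{1/3}^{2/3}|u(\zeta_s(t))-u(\zeta_{-s}(t))|\,ds,
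\]
with another absolute constant $c>0$. Averaging over $t\in(\delta/2,\delta)$ and letting $u\to\chi_F$ in $L^1_\loc(\mu)$, we get $P(F,\R^2)\ge cM_\delta/3$. Since $M_\delta\to\infty$ as $\delta\to0$, we conclude that $P(F,\R^2)=\infty$.
\end{example}

\end{document}
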